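\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\Ac{{\mathcal A}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Sc{{\mathcal S}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Matching fields with no finite SAGBI basis]
{Cyclic block weight matrices and matching fields with no finite SAGBI basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\ge 3$, we construct coherent matching fields of $\Gr(r,n)$ such that no monomial order inducing them admits a finite SAGBI basis of the Pl\"ucker algebra. Their initial ideals therefore cannot be made prime by adding generators. The matching field of a random weight matrix has this property with probability tending to $1$ exponentially fast in $n$.
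\end{abstract}

\maketitle

\section{Introduction}

A finite SAGBI basis of the coordinate ring of a projective variety degenerates the variety to a toric one. When the given generators are not such a basis, the usual remedy is to add further generators, that is, to change the embedding. We show that for the matching fields of large Grassmannians this remedy almost never works.

Throughout, $K$ is an arbitrary field and $\Ac_{r,n}$ is the Pl\"ucker algebra of $\Gr(r,n)$, generated by the maximal minors of an $r\times n$ matrix of variables. A monomial order selects one term of each minor. This selection is a {\em coherent matching field} in the sense of Sturmfels and Zelevinsky \cite{SZ}. The minors are a SAGBI basis for the diagonal matching field \cite[Chapter~11]{Stu}, and for all coherent matching fields when $r=2$ (see \cite[Section~3]{BC}). Many other cases are known \cite{CM,Mak,MS}. The one closest to this paper is due to Higashitani and Ohsugi.

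\begin{Theorem}[\cite{HO}]
The maximal minors are a SAGBI basis of $\Ac_{r,n}$ for every block diagonal matching field whose blocks, apart from the first and the last, have at most two columns.
\end{Theorem}

In the opposite direction, Speyer and Sturmfels found the following obstruction, which Mohammadi and Shaw \cite{MS} developed into the notion of a hexagonal matching field.

\begin{Theorem}[\cite{SS}]
There is a coherent $3\times 6$ matching field for which the maximal minors are not a SAGBI basis.
\end{Theorem}

In this example the initial ideal of the Pl\"ucker ideal is not prime. Bossinger, Lamboglia, Mincheva and Mohammadi \cite{BLMM} proposed to repair non-prime initial ideals by re-embedding, and did so for the flag variety of $K^4$. See also Kaveh and Manon \cite{KM}. For arbitrary varieties the procedure need not terminate \cite{IW}. For matching fields, the re-embedding problem takes the following form.

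\begin{Question}\label{q:main}
Is every coherent $r\times n$ matching field induced by {\em some} monomial order for which $\Ac_{r,n}$ has a finite SAGBI basis?
\end{Question}

The available evidence was positive. On the basis of extensive computations, Bruns and Conca \cite[Section~3]{BC} even conjectured that one finite set is a SAGBI basis for all orders at once. Note that a counterexample to their conjecture does not decide Question~\ref{q:main}. A matching field is induced by a full-dimensional cone of weights, and a single good order in this cone is enough.

Our main result is that the answer is negative, and that failure is the typical case.

\begin{Theorem}[See Theorems~\ref{thm:field} and \ref{thm:random}]\label{thm:main}
Let $r\ge3$. For all sufficiently large $n$, there is a coherent $r\times n$ matching field such that $\Ac_{r,n}$ has no finite SAGBI basis for any monomial order inducing it.

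Moreover, the matching field of an $r\times n$ matrix with independent standard Gaussian entries has this property with probability $1-O(c^n)$ for some $c=c(r)<1$.
\end{Theorem}

The proof starts from individual weight matrices and passes through open sets of weights. These two steps come with explicit sizes.

\begin{Theorem}[See Theorems~\ref{thm:small}, \ref{thm:open} and Corollary~\ref{cor:open}]\label{thm:second}
Let $3\le r\le n-3$.
\begin{itemize}
\item[(i)] If $(r-2)(n-r-2)\ge4$, then $\Ac_{r,n}$ has no finite SAGBI basis for some monomial order.
\item[(ii)] If $n\ge r+15$, then this happens for every order refining any weight matrix in a nonempty open set.
\item[(iii)] The algebra $\Ac_{3,18}$ has continuum many initial algebras. For a set of weight matrices of positive measure, the Newton--Okounkov cone is not rational polyhedral.
\end{itemize}
\end{Theorem}

The inequality in (i) describes exactly the Grassmannians of infinite cluster type \cite{Sco}. Thus, in the range $3\le r\le n-3$, the conjecture of Bruns and Conca can hold for at most five pairs $(r,n)$. We do not treat those five.

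Our construction resembles that of \cite{HO} in confining the interaction between columns to two rows. The initial monomials are then edges of a bipartite graph multiplied by variables from the other rows, and products of them can be studied in the graph. In \cite{HO} all blocks use the same two rows, and the outcome is a quadratic Gr\"obner basis. Here the $k$-th block uses rows $k$ and $k+1$, cyclically. The graphs then supply enough monomials to produce, among the initial forms, the configuration behind the example $K[x+y,xy,xy^2]$ of Robbiano and Sweedler \cite{RS}. To deduce infiniteness we use the closed cone argument known from permutation invariants \cite{Kur,Rei,TT}, a line of work begun by G\"obel \cite{Gob}.

Section~\ref{sec:prepare} fixes notation and defines cyclic block weight matrices. Section~\ref{sec:graph} contains the facts on bipartite graphs that we need. Theorem~\ref{thm:second} is proved in Sections~\ref{sec:small} and \ref{sec:open}, and Theorem~\ref{thm:main} in Section~\ref{sec:field}.

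\section{Pl\"ucker algebra and cyclic block weight matrices}\label{sec:prepare}

Let $\xb=(x_{ij})$ be an $r\times n$ matrix of variables, with row indices read modulo $r$. We write $[I]$ for its maximal minor on the column set $I$. The {\em multidegree} of a Laurent monomial is the list of its degrees in all rows and all columns. A monomial is {\em balanced of degree $d$} if it has degree $d$ in every row. The algebra $\Ac=\Ac_{r,n}$ is graded by multidegree, and all monomials of its elements are balanced. In particular, minors have degree $1$.

For a monomial order $<$, let $\ini_<(f)$ be the largest monomial of $f$, and put
\[
\Gamma_<=\{\ini_<(f):0\ne f\in\Ac\}.
\]
A {\em SAGBI basis} is a subset of $\Ac$ whose initial monomials generate the monoid $\Gamma_<$. We identify monomials with their exponent vectors. The {\em Newton--Okounkov cone} $C_<$ is the closed convex cone spanned by $\Gamma_<$. For monomials $c$ and $u$, closedness gives
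\begin{equation}\label{eq:limit}
cu^k\in\Gamma_<\ \text{ for all }k\ge0\quad\Longrightarrow\quad u\in C_<.
\end{equation}

A matrix $M\in\RR^{r\times n}$ assigns a weight $M(u)$ to each Laurent monomial $u$. We let $\ini_M(f)$ be the sum of the terms of {\em highest} weight; the opposite sign convention is used in \cite{HO,MS}. An order $<$ {\em refines} $M$ if $u<v$ whenever $u$ and $v$ have the same multidegree and $M(u)<M(v)$. The initial forms of the multihomogeneous elements of $\Ac$ span an algebra $\ini_M(\Ac)$. A nonzero element of it that is homogeneous for both multidegree and weight is itself such an initial form. Hence every monomial in $\ini_M(\Ac)$ lies in $\Gamma_<$ when $<$ refines $M$.

A {\em matching field} is a choice of one term of each maximal minor. It is {\em induced} by $<$, or by $M$, if the chosen terms are the initial terms. A matching field induced by a weight matrix is {\em coherent}.

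Let $\sigma$ be the automorphism $x_{ij}\mapsto x_{i+1,j}$. It multiplies all maximal minors by the same sign, so it permutes the monomials of any element of $\Ac$. Therefore
\begin{equation}\label{eq:sym}
v\ge\sigma(v)\ \text{ and }\ v\ge\sigma^{-1}(v)\qquad\text{for all }v\in\Gamma_<.
\end{equation}

\begin{Lemma}\label{lem:criterion}
If $C_<$ contains two distinct monomials $u$ and $\sigma(u)$, then $\Gamma_<$ is not finitely generated.
\end{Lemma}
\begin{proof}
If $\Gamma_<$ is finitely generated, then every monomial in $C_<$ has a positive power in $\Gamma_<$. For the smaller of $u$ and $\sigma(u)$, this contradicts \eqref{eq:sym}.
\end{proof}

We extend monomial orders to Laurent monomials, and we often use the following {\em substitution rule}. Suppose that each variable $x_{ij}$ of a nonzero polynomial $g$ is replaced by a nonzero Laurent polynomial $y_{ij}$. If the map $x_{ij}\mapsto\ini_<(y_{ij})$ is strictly increasing on the monomials of $g$, then it sends the initial monomial of $g$ to that of $g(\yb)$.

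A {\em face} of a monoid is the zero set of a nonnegative additive function on it. Faces of finitely generated monoids are finitely generated.

\begin{Lemma}\label{lem:face}
Suppose that $\Ac_{r,n}$ has a finite SAGBI basis for $<$.
\begin{itemize}
\item[(i)] The Pl\"ucker algebra of any set of at least $r$ columns has a finite SAGBI basis for the restriction of $<$.
\item[(ii)] If $x_{ij}x_{rn}>x_{in}x_{rj}$ for all $i<r$ and $j<n$, then the same holds for the algebra $\Ac_{r-1,n-1}$ obtained by deleting the last row and column.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The monoid in question is the face of $\Gamma_<$ on which the other columns have degree zero.

(ii) An element of degree $d$ has degree at most $d$ in column $n$, so equality defines a face of $\Gamma_<$. The polynomials attaining equality are the forms of degree $d$ in the minors $[I\cup\{n\}]$. Put $y_{ij}=x_{ij}-x_{in}x_{rj}/x_{rn}$. Since $[I\cup\{n\}]=x_{rn}\det(\yb_I)$, these polynomials are the $x_{rn}^d\,g(\yb)$ with $g\in\Ac_{r-1,n-1}$ of degree $d$. As $\ini_<(y_{ij})=x_{ij}$, their initial monomials are the $x_{rn}^d\ini_<(g)$. So the face is isomorphic to the monoid of $\Ac_{r-1,n-1}$.
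\end{proof}

\begin{Definition}[Cyclic block weight matrices]
Let $r\ge3$. Partition the columns into blocks $I_1,\dots,I_r$, and fix a nonzero vector $w\in\ZZ^n$. For $j\in I_k$, put
\[
p_j=x_{kj},\qquad q_j=x_{k+1,j}=\sigma(p_j).
\]
These variables are called {\em inner}, and all others {\em outer}. A {\em cyclic block weight matrix} gives weight $0$ to $p_j$, weight $w_j$ to $q_j$, and an integer weight at most $-2r\max_j|w_j|$ to each outer variable.
\end{Definition}

By the last condition, a term of a maximal minor with only inner variables is heavier than every term containing an outer variable.

\begin{Example}\label{ex:nine}
For $r=3$, take the blocks $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$, and let $w$ be $(-1,0,1)$ on each. We obtain
\[
\left(\begin{array}{rrr|rrr|rrr}
0&0&0&-6&-6&-6&-1&0&1\\
-1&0&1&0&0&0&-6&-6&-6\\
-6&-6&-6&-1&0&1&0&0&0
\end{array}\right).
\]
\end{Example}

\section{Edge monomials and cycles of bipartite graphs}\label{sec:graph}

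Let $M$ be a cyclic block weight matrix. As in \cite[Section~3]{HO}, the rows $k$ and $k+1$ define a bipartite graph $G_k$. Its vertices are the $p_j$ and $q_j$ with $j\in I_k$, and $p_i$ is joined to $q_j$ when $w_i<w_j$. We then call $p_iq_j$ an {\em edge monomial}. It is the initial form of the $2$-minor $p_iq_j-p_jq_i$.

Let $\Sc\subset\ini_M(\Ac)$ be the monoid generated by all monomials of the form $\pm\ini_M([I])$.

\begin{Lemma}\label{lem:edge}
\begin{itemize}
\item[(i)] If $I$ has one column in each block and $\sum_{j\in I}w_j=0$, then
\[
\pm\ini_M([I])=\prod_{j\in I}p_j+(-1)^{r-1}\prod_{j\in I}q_j.
\]
\item[(ii)] Let $r=3$, and let $u$ be a balanced monomial of degree $d$ in the inner variables. If a product of $d$ edge monomials divides $u$, then $u\in\Sc$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) These are the only two terms without outer variables, and both have weight zero.

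(ii) Let $p_iq_j$ be an edge monomial of $G_k$, and let $y$ be an inner variable in row $k+2$. The column $l$ of $y$ is not in $I_k$. The terms of $[\{i,j,l\}]$ without outer variables add up to $\pm(p_iq_j-p_jq_i)y$, so $p_iq_jy\in\Sc$.

Suppose that $d_k$ of the $d$ edges come from $G_k$. An edge of $G_k$ meets every row except row $k+2$. Hence, after dividing $u$ by the $d$ edges, exactly $d_k$ variables remain in row $k+2$. Pair them with the edges from $G_k$.
\end{proof}

\begin{Proposition}\label{prop:nine}
Let $r=3$. Suppose that nine of the columns are labelled $1,\dots,9$ in such a way that
\[
3k-2,\ 3k-1,\ 3k\in I_k,\qquad w_{3k-2}<w_{3k-1}<w_{3k}\qquad(k=1,2,3),
\]
and that $w$ has sum zero on each of $T_1=\{1,5,9\}$, $T_2=\{2,6,7\}$ and $T_3=\{3,4,8\}$. Put $\mu=p_1\cdots p_9$ and $\bar\mu=q_1\cdots q_9$. Then
\[
\mu\bar\mu\in\Sc\qquad\text{and}\qquad\mu+\bar\mu\in\ini_M(\Ac).
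\]
\end{Proposition}
\begin{proof}
Put $P_i=\prod_{j\in T_i}p_j$ and $Q_i=\prod_{j\in T_i}q_j$. The monomials $P_1Q_2$, $P_2Q_3$ and $P_3Q_1$ are balanced of degree $2$. They are divisible by
\[
(p_1q_2)(p_5q_6),\qquad(p_2q_3)(p_7q_8),\qquad(p_4q_5)(p_8q_9),
\]
respectively. By Lemma~\ref{lem:edge}~(ii) they lie in $\Sc$, and so does their product $\mu\bar\mu$. By Lemma~\ref{lem:edge}~(i), each $F_i=P_i+Q_i$ lies in $\ini_M(\Ac)$. Finally,
\[
\mu+\bar\mu=F_1F_2F_3-P_1Q_2F_3-P_2Q_3F_1-P_3Q_1F_2.\qedhere
\]
\end{proof}

We also need a fact about arbitrary weight matrices. Let $L=L_{r,n}$ be the group of Laurent monomials of multidegree zero. This is the cycle lattice of the complete bipartite graph on the rows and columns. It is generated by the {\em $4$-cycles}
\[
\frac{x_{ai}x_{bj}}{x_{bi}x_{aj}}\qquad(a\ne b,\ i\ne j).
\]
The next lemma says that comparisons of $4$-cycles can enforce any other comparison, provided that we may add columns.

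\begin{Lemma}\label{lem:cycles}
Let $r\ge3$, and let $M\in\RR^{r\times n}$ have entries linearly independent over $\QQ$. Let $u\in L$ satisfy $M(u)>0$. Then one can append finitely many columns to $M$ so that a positive power of $u$ is a product of $4$-cycles of positive weight.
\end{Lemma}
\begin{proof}
For the moment, append one column for every vector of $\RR^r$. Let $H$ be the group of Laurent monomials modulo the subgroup generated by the $4$-cycles of weight zero, written additively. For $a\ne b$, the class of $x_{aj}/x_{bj}$ in $H$ depends only on $a$, $b$ and its weight $s$. Denote it by $\varphi_{ab}(s)$. For distinct $a,b,c$ and all $s,t\in\RR$, a suitable column gives
\[
\varphi_{ab}(s)+\varphi_{bc}(t)=\varphi_{ac}(s+t).
\]
The maps $\psi_{ab}=\varphi_{ab}-\varphi_{ab}(0)$ satisfy the same identity. Setting $t=0$ or $s=0$ gives $\psi_{ab}=\psi_{ac}=\psi_{bc}$. Thus all of them equal one additive map $\psi$.

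A $4$-cycle of weight $s$ therefore has class $\psi(s)$, and $u$ has class $\psi(M(u))$. So $u$ is the product of one $4$-cycle of weight $M(u)$ and some $4$-cycles of weight zero. By Carath\'eodory's theorem for cones, we can write
\[
u^e=z_1^{e_1}\cdots z_m^{e_m}
\]
with positive integers $e,e_i$ and multiplicatively independent $4$-cycles $z_i$ of nonnegative weight. Discard the new columns that do not occur in the $z_i$.

The $z_i$ of weight zero stay independent when the old variables are set to $1$. Otherwise a nontrivial product of their integer powers would involve only old variables and have weight zero. By the assumption on $M$, that product would be $1$, which is impossible. Hence a small change of the new weights makes all these $z_i$ positive, while the other $z_i$ stay positive.
\end{proof}

\section{Infinite SAGBI bases from single weight matrices}\label{sec:small}

\begin{Lemma}\label{lem:recursion}
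Let $\mu$ and $c$ be monomials with $\bar\mu=\sigma(\mu)\ne\mu$. If $\mu+\bar\mu$, $\mu\bar\mu$, $c$ and $c\mu$ lie in $\ini_M(\Ac)$, then no order refining $M$ admits a finite SAGBI basis.
\end{Lemma}
\begin{proof}
We have $c\bar\mu=c(\mu+\bar\mu)-c\mu\in\ini_M(\Ac)$. Both $u=\mu$ and $u=\bar\mu$ satisfy
\[
cu^{k+2}=(\mu+\bar\mu)\,cu^{k+1}-\mu\bar\mu\,cu^k.
\]
So $cu^k\in\ini_M(\Ac)$ for all $k$. Apply \eqref{eq:limit} and Lemma~\ref{lem:criterion}.
\end{proof}

\begin{Theorem}\label{thm:small}
Let $3\le r\le n-3$ and $(r-2)(n-r-2)\ge4$. Then $\Ac_{r,n}$ has no finite SAGBI basis for some monomial order.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:face}, the statement passes from $(r,n)$ to $(r,n+1)$ and to $(r+1,n+1)$. In the second case we extend the order by comparing exponents of the new corner variable first. This leaves three cases.

\smallskip\noindent
{\bf Case 1}: $(r,n)=(3,9)$.

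Use Example~\ref{ex:nine} and Proposition~\ref{prop:nine}. The monomial $c=(p_1q_2\,p_4q_5\,p_7q_8)^3$ is a product of nine edge monomials. Since $c$ and $c\mu$ are balanced of degrees $6$ and $9$, both lie in $\Sc$. Lemma~\ref{lem:recursion} applies.

\smallskip\noindent
{\bf Case 2}: $(r,n)=(4,8)$.

Take $I_k=\{2k-1,2k\}$ and $w_j=(-1)^j$. Put $\mu=p_1\cdots p_8$, and define $P_i$ and $Q_i$ as before from $T_1=\{1,4,5,8\}$ and $T_2=\{2,3,6,7\}$. Then $P_i-Q_i\in\ini_M(\Ac)$ by Lemma~\ref{lem:edge}~(i). Discarding the outer variables, we find, up to sign,
\begin{align*}
\ini_M([1238][4567])&=(p_1q_2q_3p_8)(p_4p_5q_6q_7)=P_1Q_2,\\
\ini_M([2345][1678])&=(p_2p_3q_4q_5)(q_1p_6p_7q_8)=P_2Q_1.
\end{align*}
Thus $\ini_M(\Ac)$ contains $\mu\bar\mu$ and
\[
\mu+\bar\mu=(P_1-Q_1)(P_2-Q_2)+P_1Q_2+P_2Q_1.
\]
For $c=(p_1q_2p_5q_6)^2$, we have, again up to sign,
\[
c=\ini_M([1256]^2),\qquad c\mu=\ini_M([1257][1268][1356][2456]).
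\]
Lemma~\ref{lem:recursion} applies.

\smallskip\noindent
{\bf Case 3}: $(r,n)=(6,9)$.

We transport Case~1 by duality. Let $\xb$ be the $3\times9$ matrix, and let $<$ refine Example~\ref{ex:nine}. Extend $<$ to six new variables $s_1,\dots,s_6$. Let $D_1,\dots,D_6$ be the sets $\{1,2,3,4\}$ and $\{2,3,4,5\}$ together with their translates by $3$ and $6$ modulo $9$. Define a $6\times9$ matrix $Y$ by
\[
Y_{tj}=\pm s_t[D_t\setminus\{j\}]\ \text{ for }j\in D_t,\qquad Y_{tj}=0\ \text{ otherwise},
\]
with the signs of Cramer's rule, so that $\xb Y^{\mathsf T}=0$.

We claim that the $24$ monomials $\ini_<(Y_{tj})$ are multiplicatively independent. Because of the factors $s_t$, it suffices to find three ratios in each row of $Y$ such that all $18$ are independent. The set $\{1,2,3,4\}$ gives $q_2/q_3$, $p_1/p_2$ and $\ini_<([123])/\ini_<([124])$. The set $\{2,3,4,5\}$ gives $q_4/q_5$, $q_3/p_4$ and $p_2/p_3$. The other sets give the translates of these.

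Three of the ratios each contain an outer variable that occurs in no other ratio. The remaining fifteen are the ratios of consecutive members of the sequence $q_7,q_8,q_9,p_1,p_2,p_3$ and of its two translates. This proves the claim.

It follows that the nonzero entries of $Y$ are algebraically independent. The sets $D_t$ have the distinct representatives $1,2,4,5,7,8$, so $Y$ has rank $6$ and its rows span the kernel of $\xb$. Hence the maximal minors of $Y$ are, up to sign, the complementary minors of $\xb$ multiplied by one nonzero rational function $h$. The homomorphism $\varphi\colon y_{tj}\mapsto Y_{tj}$ therefore maps the degree $d$ part of $\Ac_{6,9}\subset K[\yb]$ onto $h^d(\Ac_{3,9})_d$.

Let $Z$ be the set of variables killed by $\varphi$. Define an order $\prec$ on $K[\yb]$ as follows. First compare total degrees. Then prefer the smaller degree in $Z$. Then compare the factors outside $Z$ by means of $\ini_<\circ\,\varphi$, and finally break ties lexicographically.

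For homogeneous $f$, the monomial $\ini_\prec(f)$ avoids $Z$ if and only if $\varphi(f)\ne0$. In that case the substitution rule gives $\ini_<\varphi(f)=\ini_<\varphi(\ini_\prec f)$. Hence the face of $\Gamma_\prec$ avoiding $Z$ is isomorphic to $\Gamma_<$, which is not finitely generated.
\end{proof}

\begin{Remark}
In Case~1, the binomial $\mu+\bar\mu$ is the initial form of
\[
[159][267][348]-[129][567][348]-[234][678][159]-[345][189][267].
\]
This polynomial and its analogue in Case~2 have the same multidegrees as the smallest non-real dual canonical basis elements for $\Gr(3,9)$ and $\Gr(4,8)$ discussed in \cite{CDFL}. No cluster theory is used in our proofs.
\end{Remark}

\section{An open set of weight matrices without finite SAGBI bases}\label{sec:open}

The examples above rely on the equality $M(\mu)=M(\bar\mu)$, which a perturbation destroys. We now interleave two copies of the nine columns, so that a perturbation merely changes the proportion in which the two copies balance.

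Let $r=3$, and label $18$ columns by $1,\dots,9,1',\dots,9'$. The block $I_k$ consists of $3k-2$, $3k-1$, $3k$ and their primed copies. Put
\begin{align*}
(w_1,\dots,w_9)&=(-3,0,3,\ -3,0,3,\ -3,0,3),\\
(w_{1'},\dots,w_{9'})&=(-2,1,4,\ -2,1,4,\ -5,-2,1).
\end{align*}
Consider the edge monomials
\[
e_1=p_1q_{1'},\qquad e_2=p_4q_{4'},\qquad e_3=p_7q_{8'},
\]
and put $\kappa=e_1e_2e_3$. Let $J_k$ be the pair of columns of $e_k$. We call the six outer variables $x_{k+2,j}$ with $j\in J_k$ {\em special}. Let $M_0$ be the cyclic block weight matrix in which the special variables have weight $-60$ and the other outer variables have weight $-30$. Then
\begin{equation}\label{eq:J}
\ini_{M_0}([J_k\cup\{j\}])=\pm e_kx_{k+2,j}\qquad\text{for all }j\notin J_k.
\end{equation}

Let $R'$ be the polynomial ring in the non-special variables, of which there are $16$ in each row. Let $\pi\colon K[\xb]\to R'$ set the special variables to zero. Both copies of the nine columns satisfy the hypotheses of Proposition~\ref{prop:nine}. Write $\mu_1,\bar\mu_1$ and $\mu_2,\bar\mu_2$ for the resulting monomials. All four have $M_0$-weight zero. A monomial in these four will be called {\em uniform}. Put $\theta=\mu_1\bar\mu_2$.

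Finally, let $U$ be the set of matrices $M=M_0+E$ such that all entries of $E$ have absolute value less than $\varepsilon=10^{-3}$ and
\[
\alpha:=E(\mu_1/\bar\mu_1)>0,\qquad\gamma:=E(\bar\mu_2/\mu_2)>0.
\]
This is a nonempty open set.

The following lemma extends to all elements of $\Ac$ the fact, going back to \cite{SZ}, that certain variables never occur in the initial terms of minors.

\begin{Lemma}\label{lem:slice}
Let $<$ refine a matrix in $U$. If $f\in\Ac$ is homogeneous and $\pi(f)\ne0$, then $\ini_<(f)=\ini_<(\pi(f))$.
\end{Lemma}
\begin{proof}
Let $g$ be the $3\times3$ matrix whose row $k+2$ is the cross product of the two columns in $J_k$, and put $\yb=g\xb$. Then $\yb$ vanishes in the special positions. In the other positions, $y_{k+2,j}=\pm[J_k\cup\{j\}]$. Since $M_0$ is integral and $6\varepsilon<1$, equation \eqref{eq:J} gives $\ini_<(y_{k+2,j})=e_kx_{k+2,j}$.

If $f$ has degree $d$, then $\det(g)^df=f(\yb)=\pi(f)(\yb)$. By the substitution rule,
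\[
\ini_<(\det g)^d\,\ini_<(f)=\kappa^d\,\ini_<(\pi(f)).
\]
Taking for $f$ one of the minors in \eqref{eq:J} shows that $\ini_<(\det g)=\kappa$. The assertion follows.
\end{proof}

Choose multihomogeneous $f_1,f_2\in\Ac$ with $\ini_{M_0}(f_i)=\mu_i+\bar\mu_i$. Let $\Gc$ consist of $\pi(f_1)$, $\pi(f_2)$, and all $\pi([I])$ for which $\ini_{M_0}([I])$ is a single term lying in $R'$. Every monomial of a member of $\Gc$ is squarefree, since it has degree at most one in each column. Put
\[
B=K[\ini_{M_0}(g):g\in\Gc].
\]
This algebra contains $\Sc\cap R'$, where $\Sc$ is formed with respect to $M_0$.

\begin{Lemma}\label{lem:conductor}
Let $u\in R'$ be a balanced monomial of degree at most $k$, and let $\tau$ be uniform. Then $\theta^{k+6}u\tau\in B$.
\end{Lemma}
\begin{proof}
The monomial $\theta/\kappa$ is balanced of degree $4$, and it is divisible by the product of the edge monomials $p_jq_{j'}$ for $j=2,3,5,6$. By Lemma~\ref{lem:edge}~(ii), both $\theta/\kappa$ and $\theta$ lie in $\Sc$. If $v\in R'$ is balanced of degree $1$, then $\kappa v\in\Sc$ by \eqref{eq:J}, and so $\theta v\in\Sc$. It follows that $\theta^ku\in B$.

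In particular, $\theta^6$ multiplies each of $1,\mu_1,\mu_2,\mu_1\mu_2$ into $B$. These four elements generate $K[\mu_1,\bar\mu_1,\mu_2,\bar\mu_2]$ as a module over the subalgebra of $B$ generated by the $\mu_i+\bar\mu_i$ and $\mu_i\bar\mu_i$. Hence $\theta^6\tau\in B$.
\end{proof}

For a monomial $\nu$, let $\|\nu\|$ be the least $t$ such that $\nu$ is a uniform Laurent monomial times a Laurent monomial with all exponents in $[-t,t]$. We say that $\nu$ is {\em tame} if $\|\nu\|\le-M_0(\nu)$.

\begin{Lemma}\label{lem:reduce}
Let $\tau\in B$ be a uniform monomial. Then there is a multihomogeneous $h\in\pi(\Ac)$ with $\ini_{M_0}(h)=\tau$, all of whose other monomials are tame and lie outside $B$.
\end{Lemma}
\begin{proof}
Grade $R'$ by multidegree together with the class modulo uniform Laurent monomials. The generators of $B$ are homogeneous for this grading. The weight $M_0$ and the function $\|\cdot\|$ are constant on the monomials of each graded piece.

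Let $\nu\in B$ be a tame monomial. Write it as a linear combination of products of the $\ini_{M_0}(g)$, all in the graded piece of $\nu$. Replacing each $\ini_{M_0}(g)$ by $g$ gives an element $\tilde\nu\in\pi(\Ac)$. A monomial $\nu'$ of $\tilde\nu-\nu$ arises by choosing a non-initial term in $m\ge1$ factors of one product. Each such choice lowers the weight by at least $1$ and changes every exponent by at most $1$. Thus
\[
M_0(\nu')\le M_0(\nu)-m,\qquad\|\nu'\|\le\|\nu\|+m.
\]
So $\nu'$ is tame and lighter than $\nu$.

Start with $h=\tilde\tau$. As long as $h$ has a monomial $\nu\ne\tau$ in $B$, cancel a heaviest one by subtracting a multiple of $\tilde\nu$. This process stops, because there are finitely many monomials of the given multidegree.
\end{proof}

The point of the next proposition is that $\varepsilon$ does not depend on $d_1$ and $d_2$.

\begin{Proposition}\label{prop:uniform}
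Let $<$ refine $M\in U$. For integers $d_1,d_2\ge0$, put $\mu=\mu_1^{d_1}\mu_2^{d_2}$ and $\bar\mu=\sigma(\mu)$. If $\rho\in\{\mu,\bar\mu\}$ satisfies $M(\rho)=\max\{M(\mu),M(\bar\mu)\}$, then $\theta^6\rho\in\Gamma_<$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:conductor}, $\theta^6\rho\in B$. Take $h$ as in Lemma~\ref{lem:reduce} for $\tau=\theta^6\rho$. By Lemma~\ref{lem:slice}, it suffices to prove $M(\nu)<M(\theta^6\rho)$ for every other monomial $\nu$ of $h$.

Put $t=-M_0(\nu)\ge1$, and write
\[
\nu=\mu_1^{a_1}\bar\mu_1^{b_1}\mu_2^{a_2}\bar\mu_2^{b_2}\,u,
\]
where $u$ is a monomial and the four exponents are as large as possible. Since $\|\nu\|\le t$, every exponent of $u$ is at most $2t$. Thus $u$ is balanced of degree at most $32t$, and $E(u)\le96\varepsilon t$. Since $\nu\notin B$, Lemma~\ref{lem:conductor} gives
\[
\min\{a_1,b_2\}<32t+6\le38t.
\]
In a column of the $i$-th copy, $\nu$ has degree $d_i+6$ and $u$ has degree at most $6t$. Hence $|a_i+b_i-d_i|\le6t$. Also $|E(\mu_i)|,|E(\bar\mu_i)|\le9\varepsilon$ and $0<\alpha,\gamma\le18\varepsilon$.

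If $b_2\le38t$, then
\begin{align*}
E(\nu)&=(a_1+b_1)E(\mu_1)+(a_2+b_2)E(\mu_2)-\alpha b_1+\gamma b_2+E(u)\\
&\le E(\mu)+(108+684+96)\varepsilon t.
\end{align*}
If $a_1\le38t$, then
\begin{align*}
E(\nu)&=(a_1+b_1)E(\bar\mu_1)+(a_2+b_2)E(\bar\mu_2)+\alpha a_1-\gamma a_2+E(u)\\
&\le E(\bar\mu)+(108+684+96)\varepsilon t.
\end{align*}
In both cases $M(\nu)\le M(\rho)-t+888\varepsilon t$. On the other hand, $M(\theta^6\rho)\ge M(\rho)-108\varepsilon$. Since $t\ge1$ and $996\varepsilon<1$, the required inequality follows.
\end{proof}

\begin{Theorem}\label{thm:open}
Let $<$ refine $M\in U$. Then $\Ac_{3,18}$ has no finite SAGBI basis for $<$. The cone $C_<$ determines the real number $\alpha/\gamma$, and it is not rational polyhedral if this number is irrational.
\end{Theorem}
\begin{proof}
Let $v_i$ be the exponent vector of $\mu_i$. For $v=d_1v_1+d_2v_2$, we have $M(v)-M(\sigma(v))=\alpha d_1-\gamma d_2$. We claim that, for real $d_1,d_2\ge0$,
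\begin{equation}\label{eq:slope}
d_1v_1+d_2v_2\in C_<\quad\Longleftrightarrow\quad\gamma d_2\le\alpha d_1.
\end{equation}
By \eqref{eq:sym}, the inequality $M(v)\ge M(\sigma(v))$ holds on $\Gamma_<$, and hence on $C_<$. This proves one implication. For integers $d_1,d_2$, the converse follows from \eqref{eq:limit} and Proposition~\ref{prop:uniform}, applied to all multiples of $(d_1,d_2)$. It extends to real $d_1,d_2$ because $C_<$ is a closed cone.

By \eqref{eq:slope}, the cone determines $\alpha/\gamma$. If this number is irrational, then $C_<$ meets a rational quadrant in a cone with an irrational ray. So $C_<$ is not rational polyhedral, and $\Gamma_<$ is not finitely generated.

If $\alpha/\gamma$ is rational, choose positive integers with $\alpha d_1=\gamma d_2$. Then Proposition~\ref{prop:uniform} applies to all powers of both $\mu$ and $\bar\mu$. Thus $\mu,\bar\mu\in C_<$, and Lemma~\ref{lem:criterion} completes the proof.
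\end{proof}

The ratio $\alpha/\gamma$ takes every positive value on $U$ and is irrational almost everywhere. This proves Theorem~\ref{thm:second}~(iii). Part (ii) is contained in the following statement.

\begin{Corollary}\label{cor:open}
Let $r\ge3$ and $n\ge r+15$. There are $u_1,\dots,u_m\in L_{r,n}$ with the following properties.
\begin{itemize}
\item[(i)] The open set $\{M\in\RR^{r\times n}:M(u_i)>0\text{ for all }i\}$ is nonempty.
\item[(ii)] No monomial order with $u_i>1$ for all $i$ admits a finite SAGBI basis of $\Ac_{r,n}$.
\end{itemize}
\end{Corollary}
\begin{proof}
First let $(r,n)=(3,18)$. The positive multiples of the matrices in $U$ restrict to a nonempty open cone $U'$ of linear forms on $L\otimes\RR$. Choose $u_1,\dots,u_m\in L$ such that
\[
\{\ell:\ell(u_i)\ge0\text{ for all }i\}
\]
is a full-dimensional simplicial cone contained in $U'\cup\{0\}$, with one inequality for each facet. Then (i) holds.

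Let $<$ be as in (ii). No nonempty product of elements greater than $1$ equals $1$. So the elements of $L$ greater than $1$ generate a proper convex cone, and some nonzero linear form $\ell$ is nonnegative on all of them. Then $\ell\in U'$, and $\ell(u)>0$ implies $u>1$. Thus $<$ refines a matrix in $U$, and Theorem~\ref{thm:open} applies.

Lemma~\ref{lem:face}~(i) allows us to increase $n$. To pass from $(r-1,n-1)$ to $(r,n)$, add to the list the $4$-cycles appearing in Lemma~\ref{lem:face}~(ii). Property (i) persists, since we may give $x_{rn}$ a large weight.
\end{proof}

\section{Matching fields without finite SAGBI bases}\label{sec:field}

It remains to enforce the inequalities of Corollary~\ref{cor:open} using only the initial terms of maximal minors.

\begin{Definition}
A coherent $r\times n$ matching field is {\em irreparable} if $\Ac_{r,n}$ has no finite SAGBI basis for any monomial order inducing it.
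\end{Definition}

By Lemma~\ref{lem:face}~(i), a coherent matching field is irreparable as soon as its restriction to some set of columns is.

\begin{Theorem}\label{thm:field}
For every $r\ge3$ there is an $N$ such that irreparable $r\times n$ matching fields exist for all $n\ge N$.
\end{Theorem}
\begin{proof}
Take $u_1,\dots,u_m\in L_{r,r+15}$ as in Corollary~\ref{cor:open}. Choose a matrix whose entries are linearly independent over $\QQ$ and which gives all $u_i$ positive weight. Apply Lemma~\ref{lem:cycles} to this matrix once for each $u_i$, using disjoint sets of new columns. We obtain a larger matrix and a finite set $Z$ of $4$-cycles of positive weight, such that a positive power of each $u_i$ is a product of members of $Z$.

Append $r$ further columns $c_1,\dots,c_r$. In column $c_k$, put a very large weight in row $k$ and zero elsewhere. Perturb the whole matrix slightly so that it induces a matching field $\Lambda^*$, and let $N$ be the number of columns.

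Let $z=x_{ai}x_{bj}/(x_{bi}x_{aj})$ belong to $Z$. For the column set $\{i,j\}\cup\{c_k:k\ne a,b\}$, the matching field $\Lambda^*$ selects
\[
x_{ai}x_{bj}\prod_{k\ne a,b}x_{kc_k}.
\]
Dividing by $z$ gives another monomial of the same minor. So every order inducing $\Lambda^*$ has $z>1$ for all $z\in Z$, and hence $u_i>1$ for all $i$. By Corollary~\ref{cor:open} and Lemma~\ref{lem:face}~(i), $\Lambda^*$ is irreparable. For $n>N$, append generic columns.
\end{proof}

\begin{Theorem}\label{thm:random}
Fix $r\ge3$ and a probability density on $\RR$ that is positive on some interval. There is a $\delta>0$ with the following property. If the entries of $M\in\RR^{r\times n}$ are drawn independently from this density, then $M$ induces an irreparable matching field with probability at least $1-(1-\delta)^{\lfloor n/N\rfloor}$.
\end{Theorem}
\begin{proof}
Almost surely, $M$ induces a matching field. The $r\times N$ matrices inducing $\Lambda^*$ form a nonempty open set. This set is stable under positive scaling and under adding one constant to all entries. Hence it contains an open set of matrices with all entries in the given interval, and so it has some probability $\delta>0$.

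Choose $\lfloor n/N\rfloor$ disjoint sets of $N$ columns. Independently, each of them induces $\Lambda^*$ with probability $\delta$, and one success is enough.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We now restate its conclusion in terms of re-embeddings.

\begin{Corollary}\label{cor:prime}
Let $M$ induce an irreparable matching field. Let $\Fc\subset\Ac_{r,n}$ be a finite set of nonconstant multihomogeneous elements that contains the maximal minors, and suppose that $\ini_M(f)$ is a single term for each $f\in\Fc$. Let $I_\Fc$ be the ideal of relations among the members of $\Fc$, and let $\omega$ be the vector of weights of their initial terms. Then $\ini_\omega(I_\Fc)$ is not prime.
\end{Corollary}
\begin{proof}
Let $J$ be the ideal of relations among the initial terms, and let $<$ refine $M$. By \cite[Lemma~11.3 and Theorem~11.4]{Stu}, we have $\ini_\omega(I_\Fc)\subset J$, with equality if and only if $\Fc$ is a SAGBI basis for $<$. The inclusion is therefore strict. Since $\ini_\omega(I_\Fc)$ has dimension $r(n-r)+1$, it suffices to show that $J$ has at least this dimension.

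Fix a row $i$. Adding constants to columns does not change the matching field, so we may assume that row $i$ of $M$ is zero. Let $e$ be a heaviest monomial among those having one variable in each of the other rows, in distinct columns. For each of the $n-r+1$ columns $j$ not used by $e$, the monomial $ex_{ij}$ is the initial monomial of a minor.

The ratios of these monomials give $n-r$ independent Laurent monomials of degree zero in the variables of row $i$. Taking all rows, together with the initial monomial of one minor, we get $r(n-r)+1$ independent elements of the group generated by the initial monomials. This is the required bound.
\end{proof}

Two problems are left open. First, the pairs with $3\le r\le n-3$ not covered by Theorem~\ref{thm:small} are $(3,6)$, $(3,7)$, $(3,8)$, $(4,7)$ and $(5,8)$. See \cite{BC,BCL} for computational work on the smallest of them. Second, our proof gives no useful bound on $N$.

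\begin{Question}
Does $\Ac_{r,n}$ have a finite SAGBI basis for every monomial order whenever $\Gr(r,n)$ is of finite cluster type? What is the least $n$ for which an irreparable $3\times n$ matching field exists?
\end{Question}

\end{document}
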